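# Forms of border rank three: a short proof of the rank stratification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi, Gimigliano and Idà proved that a form of degree $d\ge3$ and border rank three has Waring rank $3$, $d-1$, $d+1$ or $2d-1$. We give a short, self-contained proof. Its starting point is that a sum of three powers in three variables has a derivative which is a single power, and that this property survives in the limit. One integration and one linear dependence then give the normal forms.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic zero. Let $V$ be a finite-dimensional space of linear forms, and $S^dV$ the space of forms of degree $d$. The *rank* $\operatorname{rk}F$ of $F\in S^dV$ is the least $r$ such that $F=l_1^d+\dots+l_r^d$ with $l_i\in V$. Scalar coefficients can be absorbed into the $l_i$.

Let $\sigma_r\subset S^dV$ be the Zariski closure of the set of forms of rank at most $r$. It is the cone over the $r$-th secant variety of the Veronese variety. The *border rank* of $F$ is the least $r$ with $F\in\sigma_r$.

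We prove the main theorem of [BGI], which is Theorem 37 in the published version.

**Theorem.** *Let $d\ge 3$ and $F\in\sigma_3\setminus\sigma_2$. Then*
$$\operatorname{rk}F\in\{3,4,5\}\quad\text{if } d=3,\qquad\qquad \operatorname{rk}F\in\{3,\ d-1,\ d+1,\ 2d-1\}\quad\text{if } d\ge4 .$$
*If $\dim V\ge3$, all these values occur.*

### Previous proofs

The theorem has three ingredients.

*Binary forms.* Their ranks were determined by Sylvester and by Comas and Seiguer [CS]. See [BGI] for a geometric proof and [HMY] for a recent elementary treatment.

*Classification in three variables.* In [BGI] this is done with the Hilbert scheme of three points and the list of schemes of length three. Landsberg and Teitler [LT, Theorem 10.2] obtain normal forms by computing the limits of secant planes along colliding curves. Flavi, Obcowska and Seynnaeve [FOS] recover and extend the classification using Gorenstein algebras and a theorem comparing border rank with smoothable rank. The shapes $z^d+G(x,y)$ and $x^{d-1}z+G(x,y)$, which we use below, also occur in the structure theory of limits of direct sums [BBKT].

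*Ranks of the normal forms.* Bounds were given in [LT]. The exact values are obtained in [BGI] from a cohomological lemma on schemes of length at most $2d+1$, followed by a case analysis of their intersections with lines. The simplest route to the lower bounds that I know is the substitution method, in the form of the persistent tensors of Gharahi and Lysikov [GL]. It even bounds the ordinary tensor rank.

### What is new

The statements proved here are known. The new step, to my knowledge, is the proof of the classification (Lemma 1). It replaces Hilbert schemes, expansions of colliding curves and Gorenstein algebras by one closed condition and a dependence among four second derivatives. It treats all $d\ge3$ at once, including $d=3$, where catalecticant minors do not define $\sigma_3$.

The other two steps are short versions of known arguments, and are proved in full. Lemma 2 combines the usual averaging over roots of unity with the substitution argument of [GL], which here reduces to differentiating two polynomials. Lemma 3 streamlines the classical argument for binary forms.

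Beyond linear algebra, the proof uses two textbook facts:

- projection along a projective variety is a closed map;
- a nonconstant map $\mathbb P^1\to\mathbb P^1$ has finitely many critical values.

The proof occupies Sections 2–6. The appendix, which the theorem does not need, derives the other three stratifications announced in the introduction of [BGI].

## 2. Derivatives

We regard $D\in V^*$ as a derivation, and $P\in S^kV^*$ as a differential *operator of order $k$*. Such a $P$ is also a polynomial function on $V$. For $k\le d$, it sends $l^d$ to $\frac{d!}{(d-k)!}P(l)\,l^{d-k}$. Let $h_k(F)$ be the dimension of the span of the derivatives of $F$ of order $k$. We use three standard observations, in which $d\geq 2$.

**(a)** *If $F\in\sigma_r$, then $h_k(F)\le r$.* This is clear for a sum of $r$ powers, and the condition $h_k\le r$ is the vanishing of minors.

**(b)** *In a suitable basis, $F$ involves only $h_1(F)$ variables.* To see this, extend a basis of $\{D:DF=0\}$ to a basis of $V^*$. Unused variables affect neither rank nor border rank, because setting them to zero is a linear map that takes powers to powers.

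**(c)** *A binary form $G$ with $h_2(G)\le2$ is, in a suitable basis, $ax^d+by^d$ or $x^{d-1}(ax+by)$. In particular $G\in\sigma_2$.* Indeed, $G$ is killed by a nonzero operator of order two, which in a suitable basis is $\partial_x\partial_y$ or $\partial_y^2$. For the last assertion, $x^{d-1}l$ is the value at $t=0$ of the polynomial $\big((x+tl)^d-x^d\big)/(dt)$.

## 3. The normal forms

Put
$$A_d=x^{d-1}z+y^d,\qquad B_d=x^{d-1}z+x^{d-2}y^2 .$$

**Lemma 1.** *Let $d\ge3$, $\dim V=3$, $F\in\sigma_3$ and $h_1(F)=3$. In a suitable basis, $F$ is $x^d+y^d+z^d$, $A_d$ or $B_d$.*

*Proof.* Every ternary form $F\in\sigma_3$ satisfies
$$DF=l^{d-1}\quad\text{for some } 0\ne D\in V^*\text{ and some } l\in V. \tag{1}$$
For $F=l_1^d+l_2^d+l_3^d$, take $D$ killing $l_2$ and $l_3$. Moreover, the forms satisfying (1) are a closed set, being the projection of the closed subset
$$\{(F,[D],[m]) : DF\wedge m^{d-1}=0\}\subset S^dV\times\mathbb PV^*\times\mathbb PV .$$
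This proves (1). Since $h_1(F)=3$, we have $l\ne0$. We now integrate (1) and use the bound $h_2(F)\le3$ from (a).

*Case $Dl\ne0$.* Then $F=z^d+G(x,y)$, where $z$ is a nonzero multiple of $l$ and $x,y$ span $\ker D\subset V$. Here $h_1(G)=2$ and $h_2(G)=h_2(F)-1\le2$. By (c) we may take $G=x^d+y^d$ or $G=x^{d-1}y$. Up to renaming the variables, these give the first two forms.

*Case $Dl=0$.* Choose a basis $x=l,\,y,\,z$ with $D=\partial_z$. Then $F=x^{d-1}z+G(x,y)$. The four derivatives
$$F_{xx}=(d-1)(d-2)x^{d-3}z+G_{xx},\qquad F_{xz}=(d-1)x^{d-2},\qquad F_{xy}=G_{xy},\qquad F_{yy}=G_{yy}$$
are linearly dependent, and only the first involves $z$. Hence
$$(a\partial_x+b\partial_y)\partial_yG\in Kx^{d-2}\quad\text{for some }(a,b)\neq(0,0).$$
If $a\ne0$, passing to the coordinates $x,\ y-(b/a)x$ makes $b=0$. So we may assume that $G_{xy}$ or $G_{yy}$ lies in $Kx^{d-2}$. This means that
$$G=x^{d-1}(\alpha x+\beta y)+\gamma y^d\qquad\text{or}\qquad G=x^{d-1}(\alpha x+\beta y)+\gamma x^{d-2}y^2 .$$
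Absorb $\alpha x+\beta y$ into $z$. As $h_1(F)=3$, we have $\gamma\ne0$, and rescaling $y$ gives $A_d$ or $B_d$. ∎

## 4. Their ranks

**Lemma 2.** *For $d\ge2$, $\operatorname{rk}A_d=d+1$ and $\operatorname{rk}B_d=2d-1$.*

*Proof.* The upper bounds follow from the identities
$$\frac1d\sum_{\zeta^d=1}\zeta^{-1}(x+\zeta z)^d=d\,x^{d-1}z,$$
$$\frac1{2d-1}\sum_{\zeta^{2d-1}=1}\zeta^{-2}(x+\zeta y+\zeta^2z)^d=d\,x^{d-1}z+\binom d2x^{d-2}y^2. \tag{2}$$
In the first, the exponents of $\zeta$ lie in $[-1,d-1]$. In the second, they lie in $[-2,2d-2]$. So in each case only the exponent $0$ survives the averaging. The right side of (2) is $B_d$ after rescaling $y$ and $z$.

For the lower bounds we take $V=\langle x,y,z\rangle$ and use induction on $d$. Both forms have $h_1=3$, so in any decomposition $\sum l_i^d$ the $l_i$ span $V$. This settles $d=2$. Let $d\ge3$ and fix a shortest decomposition.

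For $A_d$, number the $l_i$ so that $x,y,l_1$ is a basis. Define $D$ by $Dx=Dy=1$ and $Dl_1=0$. Then $D$ kills a summand, and
$$DA_d=x^{d-2}\big((d-1)z+(Dz)x\big)+d\,y^{d-1}$$
is $A_{d-1}$ in another basis. Hence $\operatorname{rk}A_d\ge\operatorname{rk}A_{d-1}+1$.

For $B_d$, number the $l_i$ so that $x,l_1,l_2$ is a basis. Define $D$ by $Dx=1$ and $Dl_1=Dl_2=0$. Then $D$ kills two summands, and
$$DB_d=x^{d-2}\big((d-1)z+(Dz)x+2(Dy)y\big)+(d-2)x^{d-3}y^2$$
is $B_{d-1}$ in another basis. Hence $\operatorname{rk}B_d\ge\operatorname{rk}B_{d-1}+2$. ∎

## 5. Binary forms

In this section $\dim V=2$. By Vandermonde's determinant, the $k$-th powers of at most $k+1$ pairwise nonproportional nonzero linear forms are independent. This gives Sylvester's criterion:

**(d)** *If a squarefree operator $Q$ of order $e\le d$ kills $F\in S^dV$, then $\operatorname{rk}F\le e$.* Indeed, $Q$ is a product of nonzero derivations, so $Q:S^dV\to S^{d-e}V$ is onto. Its kernel has dimension $e$, and is therefore spanned by the $d$-th powers of the $e$ zeros of $Q$.

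**Lemma 3.** *Let $F\neq0$ be a binary form of degree $d\ge1$, and let $P$ be a nonzero operator of least order $s$ killing $F$. If $P$ is squarefree, then $\operatorname{rk}F=s$. Otherwise $\operatorname{rk}F=d-s+2$.*

*Proof.* We have $s\le d$, since $h_d(F)=1<d+1$. Write $F=\sum_{i=1}^r l_i^d$ with $r$ minimal. A product of $r$ derivations, one killing each $l_i$, kills $F$. So $r\ge s$, and (d) settles the squarefree case.

Suppose $P$ has a repeated factor, so that $s\ge2$, and put $e=d-s+2$. Then $P$ has fewer than $s\le r$ zeros in $\mathbb PV$. The relation $\sum P(l_i)\,l_i^{d-s}=0$ is therefore nontrivial, and Vandermonde gives $r\ge e$.

Conversely, let $U\subset S^eV$ be the span of the derivatives of $F$ of order $s-2$. It contains no nonzero power $l^e$, for otherwise one more derivation would give an operator of order $s-1$ killing $F$. So the operators of order $e$ that annihilate $U$ have no common zero in $\mathbb PV$. Choose two coprime ones $Q_1,Q_2$. Then $Q=Q_1-cQ_2$ is squarefree whenever $c$ is not a critical value of $Q_1/Q_2$.

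The form $QF$ has degree $s-2$, and all its derivatives of order $s-2$ vanish. Hence $QF=0$, and (d) gives $r\le e$. ∎

## 6. Proof of the theorem

Let $F\in\sigma_3\setminus\sigma_2$. By (a), $h_1(F)\le3$. By (b), we may discard unused variables.

If $h_1(F)=3$, Lemmas 1 and 2 give rank $3$, $d+1$ or $2d-1$.

Otherwise $F$ is binary, and $h_2(F)=3$ by (c). This forces $d\ge4$, because the second derivatives of a binary cubic lie in a two-dimensional space. By (a), the four third derivatives of $F$ are dependent. So $s=3$ in Lemma 3, and the rank is $3$ or $d-1$.

It remains to see that all the values occur. The three normal forms have $h_1=3$, so they lie outside $\sigma_2$. Clearly $x^d+y^d+z^d\in\sigma_3$, and $A_d\in\sigma_3$ by (c). Put $f(t)=(x+ty+t^2z)^d$. The right side of (2) is the value at $t=0$ of the polynomial
$$\frac{f(t)+f(-t)-2f(0)}{2t^2},$$
so $B_d\in\sigma_3$. Setting $z=0$ gives $x^{d-2}y^2\in\sigma_3$. For $d\ge4$ this form has $h_2=3$ and is killed by $\partial_y^3$. It therefore lies outside $\sigma_2$ and has rank $d-1$. ∎

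## Appendix. The other stratifications in [BGI]

### A.1. Binary forms

*A binary form of border rank $s$ has rank $s$ or $d-s+2$.*

It suffices to show that the number $s$ in Lemma 3 is the border rank. If $F\in\sigma_r$, then $h_r(F)<r+1$, so $s\le r$. Conversely, the pairs $(P,F)$ with $PF=0$ form a vector bundle of rank $s$ over $S^sV^*\setminus\{0\}$. The pairs with $P$ squarefree are dense in it, so $F\in\sigma_s$ by (d).

### A.2. Border rank two

*A form in $\sigma_2\setminus\sigma_1$ is, in a suitable basis, $x^d+y^d$, of rank $2$, or $x^{d-1}y$, of rank $d$.*

This follows from (a), (b), (c) and Lemma 3.

### A.3. Ternary quartics

*For ternary quartics, the rank is $4$, $6$ or $7$ on $\sigma_4\setminus\sigma_3$, and $5$, $6$ or $7$ on $\sigma_5\setminus\sigma_4$.*

These are the remaining assertions of [BGI, Theorem 44]. The bound $7$ is known for all ternary quartics [K, DP]. Like [BGI], we distinguish cases by the rank of a conic. The rank two case below follows [DP].

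By Lemma 3, a binary quartic has rank at most $3$, unless it is $x^3y$ in some basis, in which case it has rank $4$.

**Rank $5$ does not occur on $\sigma_4\setminus\sigma_3$.** Let $F=\sum_{i=1}^5l_i^4$ have rank $5$. If four of the points $[l_i]\in\mathbb PV$ are collinear, the corresponding summands add up to a binary quartic of rank $4$. That quartic lies in $\sigma_2$, so $F\in\sigma_3$.

Otherwise, any four of the points lie on a pair of lines missing the fifth. (Of the three ways to pair them off, at most one gives a line through the fifth.) So there are operators $Q_i$ of order two with $Q_i(l_j)=\delta_{ij}$. The forms $Q_iF=12\,l_i^2$ are then independent, and $F\notin\sigma_4$ by (a).

**The rank is at most $7$ on $\sigma_5$.** By the theorem and A.2, we may assume $F\notin\sigma_3$. Since $h_2(F)\le5$, a nonzero operator $Q$ of order two kills $F$.

*Suppose $Q$ has rank three*, say $Q=\partial_x\partial_z-\partial_y^2$. Let $W$ be the span of the powers $(a^2x+aby+b^2z)^4$ with $a,b\in K$. An operator of order four annihilating $W$ vanishes on the conic $Q=0$. It is thus a multiple of $Q$, and kills $F$. Hence $F\in W$.

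Comparing coefficients of $a^ib^{8-i}$ defines a linear map from binary octics onto $W$ with
$$(au+bv)^8\mapsto(a^2x+aby+b^2z)^4 .$$
A preimage $g$ of $F$ is not in $\sigma_3$, and $h_5(g)\le4$. So $g$ has $s\in\{4,5\}$ by A.1, and Lemma 3 gives $\operatorname{rk}F\le\operatorname{rk}g\le6$.

*Suppose $Q$ has rank two*, say $Q=\partial_y\partial_z$. Then $F=G(x,y)+H(x,z)$. If $x^3\nmid G$, then for all but finitely many $c$ the form $G+cx^4$ has no triple factor, and so has rank at most $3$. The same holds for $H-cx^4$ if $x^3\nmid H$. Since $F\notin\sigma_2$, the cube $x^3$ does not divide both $G$ and $H$. Thus $\operatorname{rk}F\le7$, and $\operatorname{rk}F\le6$ unless $F_y$ or $F_z$ lies in $Kx^3$.

Counting $0$ as a cube, these two cases and (1) also prove:

> (∗) If a ternary quartic $F'$ is killed by a quadratic operator of rank at least two, and $DF'$ is not a cube for any $D\ne0$, then $\operatorname{rk}F'\le6$.

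*Suppose $Q$ has rank one*, say $Q=\partial_z^2$. Then $F=zG(x,y)+H(x,y)$. If $G$ is a cube, say $G\in Kx^3$, then $\partial_y\partial_zF=0$ and the previous case applies.

Otherwise $G_x$ and $G_y$ are independent. Choose a nonzero quadratic operator $q$ in $\partial_x,\partial_y$ with $qG=0$. Then $G_x,G_y$ span the kernel of $q$ on binary quadrics. Since $q^2$ sends $l^4$ to $24\,q(l)^2$, we can choose $l\in\langle x,y\rangle$ so that $q^2$ kills $H-l^4$. Thus $q(H-l^4)=EG$ for some $E\in\langle\partial_x,\partial_y\rangle$.

It follows that $F'=F-l^4$ is killed by $q-E\partial_z+\mu\partial_z^2$ for every $\mu$. For general $\mu$ this operator has rank at least two. No derivative $DF'$ with $D\neq0$ is a cube: it is a nonzero multiple of $G$ if $D\in K\partial_z$, and otherwise it has degree exactly one in $z$. By (∗), $\operatorname{rk}F\le\operatorname{rk}F'+1\le7$. ∎
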